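# The necklace formula from the Yoneda lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan and Steinebrunner proved that the morphism space of the Segal space generated by a simplicial space $X$ is the colimit of the spaces of necklaces in $X$. We give a simpler proof. The formula is immediate when $X$ is itself a necklace. By the Yoneda lemma, this special case forces the relevant natural transformations to be determined by their effect on vertices. We then write down maps in both directions and compare vertices. The proof uses no Kan extension, cofinality argument or model category.

## 1. The theorem and its history

Let $\mathcal S$ be the ∞-category of spaces and $\mathcal P=\operatorname{Fun}(\Delta^{\mathrm{op}},\mathcal S)$ the ∞-category of simplicial spaces. We regard sets as spaces with contractible components, and hence simplicial sets as simplicial spaces. A simplicial space $Y$ is a *Segal space* if $Y_n\to Y_1\times_{Y_0}\cdots\times_{Y_0}Y_1$ is an equivalence for all $n\ge 2$. Let $L\colon\mathcal P\to\mathcal P$ be the reflection onto Segal spaces, with unit $u\colon\mathrm{id}\to L$.

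A *necklace* is a simplicial set $N=\Delta^{n_1}\vee\cdots\vee\Delta^{n_r}$, with $n_i\ge0$, in which the last vertex of each simplex is glued to the first vertex of the next. Its vertices are totally ordered, and the first and last are its *endpoints*. The category $\mathrm{Nec}$ consists of necklaces and endpoint-preserving simplicial maps. Wedges are pushouts along injections, so they remain pushouts in $\mathcal P$. Thus
$$\operatorname{Map}(N,X)\simeq X_{n_1}\times_{X_0}\cdots\times_{X_0}X_{n_r}.$$

**Theorem.** *For every simplicial space $X$ there is an equivalence, natural in $X$,*
$$\beta\colon\ \operatorname*{colim}_{N\in\mathrm{Nec}^{\mathrm{op}}}\operatorname{Map}(N,X)\ \xrightarrow{\ \simeq\ }\ (LX)_1 .$$
*Up to contractible choice, $\beta$ is the only natural map between these spaces that respects endpoints. More generally, for all $n\ge 0$,*
$$(LX)_n\simeq\operatorname*{colim}_{(N_1,\dots,N_n)\in(\mathrm{Nec}^{\mathrm{op}})^n}\operatorname{Map}(N_1\vee\cdots\vee N_n,X),$$
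*where the empty wedge is $\Delta^0$.*

**Earlier work.** The formula is Theorem A of Barkan and Steinebrunner [BS], whose proof also gives the version for all $n$. It goes back to Dugger and Spivak [DS], who showed that nerves of categories of necklaces model the mapping spaces of the rigidification $\mathfrak C(S)$ of a simplicial set $S$. As noted in [BS], the theorem can be deduced from [DS] by comparing model categories, and Yuan [Y] had obtained an analogous formula for monoids. Sukowski-Bang [SB] recently rederived the point-set description of $\mathfrak C(S)$ from a formula for strict colimits of enriched categories. The simplest previous proof of the theorem that I know is the direct one in [BS, §§1.1–1.2].

**What is new.** The contribution is the proof, and the uniqueness of $\beta$ is a by-product. Barkan and Steinebrunner construct an auxiliary simplicial space by Kan extensions, prove that it has the same Segalification as $X$, and compute it by a cofinality argument. We replace all three steps by one application of the Yoneda lemma, Lemma 2 below. Section 3 gives a detailed comparison.

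The method is a form of the acyclic models of Eilenberg and Mac Lane [EM], with necklaces as the models. The idea of comparing two constructions through maps in both directions, tested on necklaces, has a precedent in the proof of the strict colimit formula [DS, Proposition 4.3].

**Background used.** We need three standard facts.

* **Yoneda lemma** [HTT, 5.5.2.1]. For a space-valued functor $H$, we have $\operatorname{Nat}(\operatorname{Map}(K,-),H)\simeq H(K)$. Taking $H$ constant shows that the colimit of a representable functor is contractible.
* **Distributivity** [HTT, 6.1.3.14]. For a space $B$, the fibre product over $B$ preserves colimits in each variable.
* **Ordinary categories** [HTT, 2.3.4.18]. An ∞-category whose mapping spaces are sets is equivalent to an ordinary category, namely its homotopy category.

## 2. The proof

We work in $\operatorname{Fun}(\mathcal P,\mathcal S)$, formed in a larger universe. Limits and colimits there are computed pointwise. Put
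$$E_n(X)=X_n,\qquad L_n(X)=(LX)_n,\qquad F_1(X)=\operatorname*{colim}_{N\in\mathrm{Nec}^{\mathrm{op}}}\operatorname{Map}(N,X).$$
Evaluation at the two endpoints gives source and target maps $F_1\to E_0$. Using these, put
$$F_0=E_0,\qquad F_n=F_1\times_{F_0}\cdots\times_{F_0}F_1\quad(n\text{ factors}).$$
For each $H\in\{E,F,L\}$ we then have *vertex maps* $v_0,\dots,v_n\colon H_n\to H_0$.

By distributivity,
$$F_n\simeq\operatorname*{colim}_{(N_1,\dots,N_n)\in(\mathrm{Nec}^{\mathrm{op}})^n}\operatorname{Map}(N_1\vee\cdots\vee N_n,\,-).\tag{1}$$
Let $j_0\le\dots\le j_n$ be the vertices of the necklace $N_1\vee\cdots\vee N_n$ such that $N_i$ runs from $j_{i-1}$ to $j_i$. Under (1), the map $v_i$ is evaluation at $j_i$.

### The case of a necklace

An *$n$-chain* in a necklace is a sequence of vertices $a_0\le\dots\le a_n$.

**Lemma 1.** *Let $M$ be a necklace. The vertex maps identify both $F_n(M)$ and $L_n(M)$ with the set of $n$-chains in $M$, and $E_n(M)$ with a subset of it.*

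*Proof.* Let $\Delta[M]\supseteq M$ be the simplex with the same ordered vertices as $M$. It is a Segal space. Let $I\subseteq M$ be the path through all the vertices in order. If $Y$ is a Segal space, restriction identifies both $\operatorname{Map}(\Delta[M],Y)$ and $\operatorname{Map}(M,Y)$ with $\operatorname{Map}(I,Y)$; for $M$, apply the Segal condition to each wedge summand. So $u\colon M\to LM$ is the inclusion $M\subseteq\Delta[M]$. This proves the claims for $L_n$ and $E_n$.

The fibre of $F_1(M)\to M_0\times M_0$ over $(a,b)$ is the colimit of the presheaf on $\mathrm{Nec}$
$$N\longmapsto\{\text{maps }N\to M\text{ that start at }a\text{ and end at }b\}.$$
Such maps preserve the order of vertices. So the presheaf is empty if $a>b$. If $a\le b$, it is represented by the part of $M$ spanned by the vertices from $a$ to $b$, which is again a necklace, and so its colimit is contractible. This proves the claim for $F_1$, and hence for $F_n$. ∎

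### Maps are determined by their vertices

**Lemma 2.** *Let $G$ be $E_m$ or $F_m$, and let $H\in\{E,F,L\}$. Then $\operatorname{Nat}(G,H_n)$ is a set, and a map $f\colon G\to H_n$ is determined by its vertices $v_0f,\dots,v_nf\colon G\to H_0$.*

*Proof.* The Yoneda lemma and (1) give
$$\operatorname{Nat}(E_m,H_n)\simeq H_n(\Delta^m),\qquad \operatorname{Nat}(F_m,H_n)\simeq\lim_{\mathrm{Nec}^m}H_n(N_1\vee\cdots\vee N_m).\tag{2}$$
By Lemma 1, $H_n(M)\to H_0(M)^{n+1}$ is an injection of sets for every necklace $M$. A limit of injections of sets is an injection of sets. ∎

In particular, **the functors $E_n$ and $F_n$ span an ordinary category** as a full subcategory of $\operatorname{Fun}(\mathcal P,\mathcal S)$. To construct a coherent diagram among them, it is enough to give the arrows and check equations on vertices.

### Proof of the theorem

**Step 1: three maps.** By (2) and Lemma 1, a map from $E_m$ to $F_n$ is an $n$-chain in $\Delta^m$. Likewise, a map from $F_m$ to $F_n$ or $L_n$ is a choice of an $n$-chain in each $N_1\vee\cdots\vee N_m$, preserved by the morphisms of $\mathrm{Nec}^m$. These morphisms preserve each $j_i$, so the following maps are well defined.

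| Map | Defining chain | Vertices |
|---|---|---|
| $\phi^*\colon F_m\to F_n$, for $\phi\colon[n]\to[m]$ in $\Delta$ | $(j_{\phi(0)},\dots,j_{\phi(n)})$ | $v_i\phi^*=v_{\phi(i)}$ |
| $\eta_n\colon E_n\to F_n$ | $(0,\dots,n)$ | $v_i\eta_n=v_i$ |
| $\beta\colon F_1\to L_1$ | $(j_0,j_1)$ | $v_i\beta=u_0v_i$ |

Here $u_n\colon E_n\to L_n$ is the unit in degree $n$. The last equation says that $\beta$ respects endpoints, and Lemma 2 gives the asserted uniqueness of $\beta$.

**Step 2: a map in the other direction.** For $\psi\colon[k]\to[n]$, both $\psi^*\phi^*$ and $(\phi\psi)^*$ have $i$-th vertex $v_{\phi\psi(i)}$, so they are equal. Similarly $\mathrm{id}^*=\mathrm{id}$. Both $\phi^*\eta_m$ and $\eta_n\phi^*$ have $i$-th vertex $v_{\phi(i)}$, so they are equal too. Since we are in an ordinary category, $F_\bullet$ is a simplicial object and $\eta\colon E_\bullet\to F_\bullet$ is a simplicial map.

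The vertex operators of $F_\bullet$ are the $v_i$. The operator $F_n\to F_1$ of the edge $\{i-1,i\}$ is the $i$-th projection, as both have vertices $v_{i-1},v_i$. So the Segal condition holds by the definition of $F_n$.

We have obtained a natural map $\eta\colon X\to F_\bullet(X)$ to a Segal space. The universal property of $L$ gives a simplicial map
$$\alpha\colon L_\bullet\to F_\bullet\qquad\text{with}\qquad\alpha u\simeq\eta .$$
In particular, $\alpha_0u_0=\eta_0=\mathrm{id}$.

**Step 3: $\alpha_1$ and $\beta$ are inverse.** For $i=0,1$ we have
$$v_i\alpha_1\beta=\alpha_0v_i\beta=\alpha_0u_0v_i=v_i,\qquad\quad v_i\beta\eta_1=u_0v_i\eta_1=u_0v_i=v_iu_1 .$$
By Lemma 2, $\alpha_1\beta=\mathrm{id}$ and $\beta\eta_1=u_1$.

The second equation says that $\theta=\beta\alpha_1\colon L_1\to L_1$ satisfies $\theta u_1=u_1$. So $\theta$ is an equivalence at every Segal space, because $u_1$ is. For an arbitrary $X$, the functor $L_1$ inverts $X\to LX$, so naturality identifies $\theta_X$ with the equivalence $\theta_{LX}$. Thus both $\alpha_1\beta$ and $\beta\alpha_1$ are equivalences, and therefore so are $\beta$ and $\alpha_1$.

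Finally, $\alpha_0$ is an equivalence because it is a retract of $\alpha_1$. By the Segal condition, every $\alpha_n$ is an equivalence. Together with (1), this gives the formula for $(LX)_n$. ∎

The proof also identifies composition in $LX$ with concatenation of necklaces. Indeed, by (1) the functor $\vee\colon\mathrm{Nec}^2\to\mathrm{Nec}$ induces a map $F_2\to F_1$ with vertices $v_0,v_2$, and by Lemma 2 this is the face map $d_1$.

## 3. Comparison with the previous proof

Both proofs use three elementary facts, for which I claim no novelty: distributivity, the identification $LM\simeq\Delta[M]$, and the fact that the part of a necklace between two vertices is a necklace. The proof in [BS] needs four further steps.

1. **An auxiliary construction.** It introduces a larger category $\mathcal N$ of necklaces and an adjunction $\ell\colon\mathcal N\rightleftarrows\Delta:i$. From the resulting four adjoint functors on presheaves it forms $Q=\ell_!\,i_*$, a right Kan extension followed by a left Kan extension. Here we form only the colimit in the statement and its fibre powers.

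2. **A local equivalence lemma.** It constructs a transformation $i^*\to\ell_!$ and shows that $L$ inverts it, so that $L$ inverts $X\to QX$. Here we need no such information about $\eta$ in advance. Its existence and its effect on vertices suffice.

3. **A cofinality lemma.** It expresses $(QX)_n$ as a colimit over the opposite of a comma category $\mathcal N\times_\Delta\Delta_{[n]/}$. It then builds an adjunction between this category and $\mathrm{Nec}^n$ in order to change the index category. Here no colimit is reindexed by cofinality, and subnecklaces serve only to check the formula on a single necklace.

4. **Compatibility with simplicial operators.** The change of index obscures the functoriality in $[n]$, so the inert maps have to be followed through it to verify the Segal condition. Here the Segal condition is built into the definition of $F_n$, and all simplicial operators are constructed in an ordinary category.

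Lemma 2 and the vertex calculations take the place of these four steps.
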